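\documentclass[oneside, 11pt, reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Idl}{Idl}
\newcommand{\downset}{\mathord{\downarrow}}
\newcommand{\N}{\mathbb N}

\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\title{Maximal $d$-spectra via lattices of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bezhanishvili, Bhattacharjee, and Melzer showed by means of Priestley duality that the maximal $d$-spectrum of an
arithmetic frame with a unit need not be Hausdorff. We give a short proof of their theorem directly from the
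definitions. The same proof realizes every compact $T_1$-space as such a spectrum. A variation shows that, when no unit
is required, the maximal $d$-spectra of arithmetic frames are exactly the $T_1$-spaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The $d$-elements of an arithmetic frame $L$ were introduced by Mart\'inez and Zenk \cite{MZ03} as an abstraction of the
$d$-ideals of a Riesz space. Bhattacharjee \cite{Bha19} studied the space $\max L_d$ of maximal $d$-elements and proved
that it is compact and $T_1$ when $L$ has a unit. Its classical counterpart is even Hausdorff \cite{HdP83}, and she asked
whether this persists for frames. Bezhanishvili, Bhattacharjee, and Melzer \cite{BBM25} showed that it does not: there is
an arithmetic frame $L$ with a unit for which $\max L_d$ is a countably infinite set with the cofinite topology. Their
proof, the only one we know of, first translates the $d$-nucleus and $\max L_d$ into the language of Priestley spaces. It
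then builds an ordered space from $\beta\N$ and verifies in eight claims that this space is dual to a frame of the
required kind. They also asked which spaces, and in particular which compact Hausdorff spaces, have the form $\max L_d$.
Together with Moshier, they later realized all locally Stone spaces, leaving the general problem open \cite{BBMM26}.

Our approach is to choose $L$ so that the $d$-nucleus never has to be analyzed. If a lattice of sets contains all
singletons, then $d$ is the identity on its frame of ideals. On the other hand, as is known from the work of Wallman
\cite{Wal38}, a compact $T_1$-space $Z$ is the space of maximal ideals of its lattice of open sets. To combine these two
facts, we replace each point of $Z$ by infinitely many copies and then adjoin all finite sets. A finite set cannot cover
the copies of a point, so the space of maximal ideals remains $Z$. Taking $Z$ to be non-Hausdorff proves the theorem. The
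argument needs no duality theory, no ultrafilters, and no form of the Axiom of Choice.

For the cofinite topology on $\N$, the resulting frame is isomorphic to the one in \cite{BBM25} (see
Remark~\ref{rem: comparison}), and the idea of attaching infinitely many isolated points to each point of the spectrum
comes from that example. What is new here is the direct verification, and the fact that it works for every compact
$T_1$-space.

The note has three further sections. Section~\ref{sec: ideals} contains the definitions and two lemmas on frames of
ideals. Section~\ref{sec: main} proves the theorem. Section~\ref{sec: realization}, which is not needed for that proof,
answers the questions raised at the end of \cite{BBM25} and determines all maximal $d$-spectra, with and without units.

\section{Frames of ideals and the \texorpdfstring{$d$}{d}-nucleus}\label{sec: ideals}

Recall that a \emph{frame} is a complete lattice in which binary meets distribute over arbitrary joins. We write $K(L)$
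for the set of compact elements of a frame $L$, and $a^*$ for the largest element whose meet with $a$ is $0$. The frame
$L$ is \emph{arithmetic} if every element is a join of compact elements and the meet of any two compact elements is
compact. A \emph{unit} of $L$ is an element $u \in K(L)$ with $u^{**}=1$. In particular, if $1$ is compact, then it is a
unit.

\begin{definition}[\cite{MZ03,Bha19}]
Let $L$ be an arithmetic frame.
\begin{enumerate}
\item The \emph{$d$-nucleus} is given by $da = \bigvee\{k^{**} \mid k \in K(L),\ k \le a\}$. Its fixpoints are the
\emph{$d$-elements}, and $L_d$ is the set of these.
\item The \emph{maximal $d$-spectrum} $\max L_d$ is the set of maximal elements of $L_d \setminus\{1\}$, with open sets
$\{m \in \max L_d \mid a \nleq m\}$ for $a \in L$.
\end{enumerate}
\end{definition}

By a \emph{lattice of subsets} of a set $S$ we mean a family $D \subseteq \wp(S)$ that contains $\varnothing$ and is
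closed under binary unions and intersections. An \emph{ideal} of $D$ is a nonempty downset of $D$ closed under binary
unions; it is \emph{proper} if it is not $D$. Let $\Idl(D)$ be the complete lattice of ideals of $D$, and let
$\downset A = \{B \in D \mid B \subseteq A\}$ for $A \in D$. The next lemma is standard (cf.\ \cite[Sec.~II.3]{Joh82}).

\begin{lemma}\label{lem: arithmetic}
If $D$ is a lattice of subsets of $S$, then $\Idl(D)$ is an arithmetic frame whose compact elements are the ideals
$\downset A$ with $A \in D$.
\end{lemma}

\begin{proof}
Meets of ideals are intersections, and the join of ideals $J_i$ consists of the finite unions of members of
$\bigcup_i J_i$. If such a union lies in an ideal $I$, then so does each of its terms, and hence
$I \cap \bigvee_i J_i = \bigvee_i (I \cap J_i)$. The description of joins also shows that each $\downset A$ is compact.
Every ideal $I$ is the directed union of the $\downset A$ with $A \in I$, so it equals one of them if it is compact.
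Finally, $\downset A \cap \downset B = \downset (A \cap B)$.
\end{proof}

The following is an instance of a known property of disjunctive lattices (cf.\ \cite{Cor73}, where the $d$-elements of
$\Idl(D)$ appear as $\alpha$-ideals).

\begin{lemma}\label{lem: d is identity}
If $D$ is a lattice of subsets of $S$ containing all singletons, then $d$ is the identity on $\Idl(D)$.
\end{lemma}

\begin{proof}
Let $A \in D$ and $B \in (\downset A)^{**}$. If $s \in B \setminus A$, then $\{s\} \in (\downset A)^*$ because
$\{s\} \cap A = \varnothing$, and $\{s\} \in (\downset A)^{**}$ because $\{s\} \subseteq B$. This contradicts
$(\downset A)^* \cap (\downset A)^{**} = \{\varnothing\}$. Therefore, $B \subseteq A$, and so
$(\downset A)^{**} = \downset A$. Thus, $dI = \bigvee\{\downset A \mid A \in I\} = I$ for each ideal $I$.
\end{proof}

\section{Non-Hausdorff maximal \texorpdfstring{$d$}{d}-spectra}\label{sec: main}

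In this section we associate with each compact $T_1$-space an arithmetic frame with a unit, and recover the space as the
maximal $d$-spectrum of that frame.

\begin{example}\label{main example}
Let $Z$ be a compact $T_1$-space, and set
\[
D = \{(U \times \N) \cup F \mid U \subseteq Z \text{ is open and } F \subseteq Z \times \N \text{ is finite}\}.
\]
This is a lattice of subsets of $Z \times \N$ containing all singletons. By Lemmas~\ref{lem: arithmetic}
and~\ref{lem: d is identity}, $L = \Idl(D)$ is an arithmetic frame, its top $\downset(Z \times \N)$ is a unit, and
$\max L_d$ is the set of maximal proper ideals of $D$.

Since $\N$ is infinite, each $A = (U \times \N) \cup F$ in $D$ determines the open set $U$, namely as
\[
U_A = \{z \in Z \mid \{z\} \times \N \subseteq A\}.
\]
It follows that $U_{A \cup B} = U_A \cup U_B$ for $A,B \in D$. Hence, for each $z \in Z$,
\[
M_z = \{A \in D \mid z \notin U_A\}
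\]
is an ideal. It is proper because it omits $Z \times \N$.
\end{example}

\begin{claim}\label{claim: bijection}
Each proper ideal of $D$ is contained in some $M_z$, and $z \mapsto M_z$ is a bijection from $Z$ onto $\max L_d$.
\end{claim}

\begin{proof}
Suppose that the ideal $I$ is contained in no $M_z$. Then $\{U_A \mid A \in I\}$ is an open cover of $Z$. By
compactness, $Z = U_{A_1} \cup \dots \cup U_{A_n}$ for some $A_1,\dots,A_n \in I$. Therefore,
$Z \times \N = A_1 \cup \dots \cup A_n \in I$, and so $I = D$. This proves the first statement, and shows that each
maximal proper ideal is some $M_z$.

Since $Z$ is $T_1$, the set $(Z \setminus \{z\}) \times \N$ belongs to $D$. It lies in $M_z$ and in no $M_{z'}$ with
$z' \ne z$. Thus, $M_z \subseteq M_{z'}$ implies $z = z'$. Consequently, the $M_z$ are distinct, and by the first
statement each of them is maximal.
\end{proof}

\begin{claim}\label{claim: homeomorphism}
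The bijection $z \mapsto M_z$ is a homeomorphism.
\end{claim}

\begin{proof}
The preimages of the open subsets of $\max L_d$ are the sets
\begin{equation}\label{eq: opens}
\{z \in Z \mid I \nsubseteq M_z\} = \bigcup\{U_A \mid A \in I\} \qquad (I \in L). \tag{$*$}
\end{equation}
These are open in $Z$, and each open $U \subseteq Z$ is obtained by taking $I = \downset(U \times \N)$.
\end{proof}

We have proved:

\begin{theorem}\label{thm: compact}
Each compact $T_1$-space is homeomorphic to $\max L_d$ for some arithmetic frame $L$ with a unit. Moreover, $L$ can be
chosen so that $1$ is compact and $L_d = L$.
\end{theorem}

The theorem of Bezhanishvili, Bhattacharjee, and Melzer is a special case.

\begin{corollary}[{\cite[Sec.~8]{BBM25}}]\label{cor: main}
For some arithmetic frame $L$ with a unit, the space $\max L_d$ is not Hausdorff.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm: compact} to $\N$ with the cofinite topology. This space is compact and $T_1$, and any two of its
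nonempty open sets meet.
\end{proof}

We close the section by relating the above to the formulation and the example in \cite{BBM25}.

\begin{remark}\label{rem: comparison}
Let $Z$, $D$, and $L$ be as in Example~\ref{main example}.
\begin{enumerate}
\item In \cite[Thm.~8.10]{BBM25} the result is phrased for arithmetic L-spaces, which are the Priestley spaces of
arithmetic frames, and for a space $\min Y_d$ in place of $\max L_d$. That version also follows directly. In the
Priestley space of $L$, the set $Y_d$ consists of the completely prime filters $y$ of $L$ with $d^{-1}[y] = y$. It is
ordered by inclusion and has open sets $\{y \in Y_d \mid I \in y\}$ for $I \in L$. Since $d$ is the identity, $Y_d$
contains all completely prime filters. As in any frame, $P \mapsto \{I \in L \mid I \nsubseteq P\}$ is a dual order
isomorphism from the prime elements onto the completely prime filters (see, e.g., \cite[p.~14]{PP12}). Maximal elements of
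a frame are prime, so by Claim~\ref{claim: bijection} the maximal primes of $L$ are the $M_z$. Therefore, $\min Y_d$
consists of the filters $\{I \in L \mid I \nsubseteq M_z\}$, and it is homeomorphic to $Z$ by \eqref{eq: opens}.
\item Let $Z$ be $\N$ with the cofinite topology. The compact elements of the frame dual to \cite[Ex.~8.1]{BBM25} are
listed in \cite[Claim~8.5]{BBM25}. In the notation used there, $V \mapsto \{(i,n) \mid x_{i,n} \in V\}$ maps them
isomorphically onto $D$. Thus, that frame is isomorphic to $L$.
\end{enumerate}
\end{remark}

\section{Realizing spaces as maximal \texorpdfstring{$d$}{d}-spectra}\label{sec: realization}

We now turn to the realization problem of \cite{BBM25,BBMM26}. By \cite{Bha19}, the maximal $d$-spectrum of an arithmetic
frame with a unit is a compact $T_1$-space. Theorem~\ref{thm: compact} is the converse, so we obtain:

\begin{corollary}\label{cor: characterization}
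Up to homeomorphism, the maximal $d$-spectra of arithmetic frames with a unit are exactly the compact $T_1$-spaces. In
particular, they include all compact Hausdorff spaces.
\end{corollary}

It is also asked in \cite{BBM25} whether a sober maximal $d$-spectrum must be Hausdorff, and whether every maximal
$d$-spectrum is locally compact or coherent. Here \emph{locally compact} means that each point has a base of compact
neighborhoods, and \emph{coherent} that the intersection of two compact saturated sets is compact. By
Theorem~\ref{thm: compact}, the following familiar spaces give negative answers, even in the presence of a unit.

\begin{example}
\leavevmode
\begin{enumerate}
\item Let $Z = \N \cup \{p,q\}$, where the open sets are the subsets of $\N$ and the cofinite subsets of $Z$. This space
is compact, locally compact, and $T_1$. It is sober: an irreducible closed set either contains a clopen singleton $\{n\}$
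or lies in the discrete subspace $\{p,q\}$, and in both cases it is a singleton. However, $p$ and $q$ have no disjoint
neighborhoods. Also, $Z$ is not coherent, since the compact open sets $\N \cup \{p\}$ and $\N \cup \{q\}$ intersect in the
infinite discrete space $\N$.
\item Let $Z = \mathbb Q \cup \{p\}$, where the open sets are the usual open subsets of $\mathbb Q$ and the cofinite
subsets of $Z$. This space is compact and $T_1$. It is not locally compact because its open subspace $\mathbb Q$ is not.
\end{enumerate}
\end{example}

If no unit is required, then compactness can be dropped as well. For this we add to the construction an infinite
ascending chain, which prevents the unwanted ideals from being maximal.

\begin{theorem}\label{thm: T1}
Up to homeomorphism, the maximal $d$-spectra of arithmetic frames are exactly the $T_1$-spaces.
\end{theorem}

\begin{proof}
Each $\max L_d$ is $T_1$ since the complement of $\{m\}$ is the open set $\{m' \in \max L_d \mid m \nleq m'\}$.

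Conversely, let $Z$ be a $T_1$-space. Take distinct points $w_1,w_2,\dots$ outside $Z$, and put $W_0 = \varnothing$,
$W_n = \{w_1,\dots,w_n\}$, and $S = (Z \cup \bigcup_n W_n) \times \N$. Let $D$ consist of the sets
\[
A = ((U \cup W_n) \times \N) \cup F,
\]
where $n \ge 0$, $F \subseteq S$ is finite, and $U \subseteq Z$ is open, with $U$ cofinite in $Z$ if $n > 0$. Then $D$ is
a lattice of subsets of $S$ containing all singletons. By Lemmas~\ref{lem: arithmetic} and~\ref{lem: d is identity},
$L = \Idl(D)$ is an arithmetic frame and $L_d = L$. As before, $A$ determines $U_A = U$ and $n_A = n$, and we have
$U_{A \cup B} = U_A \cup U_B$ and $n_{A \cup B} = \max\{n_A,n_B\}$. Hence,
\[
M_z = \{A \in D \mid z \notin U_A\} \quad (z \in Z)
\qquad\text{and}\qquad
J_n = \{A \in D \mid n_A \le n\} \quad (n \ge 0)
\]
are proper ideals, and $J_0 \subsetneq J_1 \subsetneq \cdots$.

We show that each proper ideal is contained in one of these. Suppose that the ideal $I$ is contained in none of them, and
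let $n \ge 0$. There is $A \in I$ with $n_A > n$, so $Z \setminus U_A$ is finite. For each $z \in Z \setminus U_A$ there
is $A_z \in I$ with $z \in U_{A_z}$. The union of $A$ and these finitely many $A_z$ lies in $I$ and contains
$(Z \cup W_n) \times \N$. Since every member of $D$ is contained in $(Z \cup W_n) \times \N$ for some $n$, we conclude
that $I = D$.

An ideal contained in $J_n$ is not maximal because $J_n \subsetneq J_{n+1} \ne D$. Therefore, each maximal proper ideal is
some $M_z$. On the other hand, $M_z$ contains $((Z \setminus \{z\}) \cup W_n) \times \N$ for every $n$, so it is contained
in no $J_n$ and in no $M_{z'}$ with $z' \ne z$. By the previous paragraph, $M_z$ is maximal. Thus, $z \mapsto M_z$ is a
bijection from $Z$ onto $\max L_d$, and the proof of Claim~\ref{claim: homeomorphism} applies verbatim to show that it is
a homeomorphism.
\end{proof}

We end with a question that our construction does not address. The condition on arithmetic frames known as
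\emph{disjointification} is sufficient for the maximal $d$-spectrum to be Hausdorff (see \cite[p.~378]{Bha19}). Which
compact Hausdorff spaces are realized by arithmetic frames that have both a unit and disjointification?

\end{document}
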